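\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\one{\mathbf{1}}
\def\coh{\mathrm{coh}}
\def\lift{\mathrm{lift}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Bot}{bot}

\title{Cyclic projections of hypersimplices beyond dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Postnikov identified complete reduced Grassmannian graphs with the subdivisions
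induced by a $2$-dimensional cyclic projection of the hypersimplex $\Delta_{kn}$.
We study the poset of such subdivisions in dimension $d$. We prove that its proper
part is homotopy equivalent to a sphere, and that its minimal elements are connected
by flips, for all $k,n$ when $d\le5$, and for all $d$ when
$\min(k,n-k)\le2\lfloor d/2\rfloor+2$. For $3\le k\le n-3$ we determine exactly when
all subdivisions lift to zonotopal tilings. The only positive dimensions in which they
lift for all $k$ and $n$ are $2$ and $4$.
\end{abstract}

\maketitle

\section{Introduction}

Plabic graphs parametrize the positive Grassmannian $Gr^{>0}(k,n)$. Postnikov
\cite{Pos} showed that they are dual to the finest subdivisions induced by a
projection of the hypersimplex $\Delta_{kn}$ onto a polygon, and that the coarser
subdivisions are dual to {\it Grassmannian graphs.} The hypersimplex has a cyclic
projection to every dimension $d$, and the induced subdivisions form a poset
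$\omega(k,n,d)$. Three questions about it were posed in \cite[Problem~10.3]{Pos}.
Does its proper part have the homotopy type of a sphere? Are its minimal elements
connected by flips? Is each of its elements a section of a zonotopal tiling?

The first question is a case of the {\it generalized Baues problem.} The answer is
positive for $d=1$ by Billera, Kapranov, and Sturmfels \cite{BKS}, for $n\le d+3$ by
Rambau and Ziegler \cite{RZ}, and for $k=1$ by Rambau and Santos \cite{RS}.
Flip-connectivity for $k=1$ is due to Rambau \cite{Ram}. For $d=2$, flip-connectivity
follows from Postnikov's theorem, Balitskiy and Wellman \cite{BW} determined the
fundamental group, and Olarte and Santos \cite{OS} determined the homotopy type.
The third question has a positive answer for $d=2$, by Galashin \cite{Gal} for minimal
elements and by \cite{BW} in general. For odd $d$ there are counterexamples \cite{OS}.

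\medskip

In this paper we answer the first two questions for $d=3,4,5$ and all $k,n$. We also
answer them in every dimension when $\min(k,n-k)\le2\lfloor d/2\rfloor+2$. We answer
the third question for all $d$ and $3\le k\le n-3$. We do not settle the first two
questions in full. The smallest case left open is $(k,n,d)=(9,18,6)$.

We extend a subdivision to a zonotopal tiling one level at a time, as was done for
$d=2$ in \cite{Gal,BW,OS}. Each step consists of filling certain {\it holes,} which are
regions in cyclic polytopes. For $d=2$ these are convex polygons, but in higher
dimensions they need not be convex. In even dimensions we control them by varying the
projection, which yields an analogue of {\it weak separation.} Lee and Nevo \cite{LN}
proved that every simplicial complex on the moment curve in $\R^4$ extends to a
triangulation. We show that the fillings of a $4$-dimensional hole form a contractible
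poset. We then contract the extended subdivisions by pushing the last coordinate, in the
spirit of \cite{SZ,RS}. In odd dimensions the extension may not exist. There we regard
a subdivision as a monotone path of subdivisions of one dimension lower, and adapt the
induction of \cite{BKS}.

\section{Baues posets of hypersimplices}

Fix $1\le k\le n-1$ and $1\le d\le n-1$. Let $\square=[0,1]^n$ and
$\Delta_{kn}=\square\cap\{\sum x_i=k\}$. Write $e_I=\sum_{i\in I}e_i$.

A {\it cyclic projection\/} is a linear map $\pi:\R^n\to\R^{d+1}$, $e_i\mapsto u_i$,
such that all maximal minors of $(u_1,\dots,u_n)$ are positive and
$f(u_1)=\dots=f(u_n)=1$ for a linear form $f$. An example is the {\it moment curve\/}
$u_i=(1,t_i,\dots,t_i^d)$ with $t_1<\dots<t_n$. Any $d+2$ of the $u_i$ satisfy a linear
dependence with alternating signs, and every nonzero vector in $\ker\pi$ changes sign
at least $d+1$ times (zeros are ignored).

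A {\it $\pi$-induced subdivision\/} is a collection of faces of $\Delta_{kn}$ whose images,
labelled by their vertices, are the maximal cells of a polyhedral subdivision of
$\pi(\Delta_{kn})$. These form the poset $\omega=\omega(k,n,d)$ under refinement.
Its minimal elements are called {\it tight.} Removing its maximal element gives
$\hat\omega$. The subposet $\hat\omega_\coh$ of subdivisions defined by linear height
functions is the poset of nonempty proper faces of the {\it fiber polytope\/} \cite{BS},
so it is an $(n-d-2)$-sphere. The subposet $\omega_\lift\subseteq\omega$ consists of the
sections of zonotopal tilings of $\pi(\square)$ by the hyperplane $f=k$.

Here are the main results.

\begin{theorem}\label{th:baues}
Let $d\ge2$ and $n\ge d+2$. Suppose that
$$
d\le5\qquad\text{or}\qquad \min(k,n-k)\le2\lfloor d/2\rfloor+2.
$$
Then, for every cyclic projection, the inclusion
$\hat\omega_\coh\subseteq\hat\omega(k,n,d)$ is a homotopy equivalence. In particular,
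$\hat\omega(k,n,d)\simeq S^{n-d-2}$. Moreover, the tight subdivisions are connected by flips.
\end{theorem}

\begin{theorem}\label{th:lift}
Let $d\ge2$ be even.
\begin{enumerate}
\item If $d\le4$ or $\max(k,n-k)\le d+2$, then $\omega_\lift(k,n,d)=\omega(k,n,d)$.
\item If $d\ge6$, $3\le k\le n-3$, and $\max(k,n-k)\ge d+3$, then some tight
subdivision does not belong to $\omega_\lift(k,n,d)$.
\end{enumerate}
\end{theorem}

For odd $d$, $n\ge d+3$, and $2\le k\le n-2$, we have $\omega_\lift\ne\omega$ by
\cite[Theorem~1.2]{OS}. For $n\le d+2$ all subdivisions are coherent, so they lift.
Thus Theorem~\ref{th:lift} completes the answer for $3\le k\le n-3$.

\begin{theorem}\label{th:sep}
Let $d\ge2$ be even. If $x,x'\in\Delta_{kn}$ lie in two different members of a
subdivision in $\omega(k,n,d)$, then $x-x'$ changes sign at most $d$ times.
\end{theorem}

In particular, if $e_I$ and $e_J$ are vertices of a tight subdivision, then no $d+2$
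indices lie alternately in $I\setminus J$ and $J\setminus I$. For $d=2$ this is the weak
separation of the face labels of a plabic graph \cite{OPS}.

We use standard facts about the topology of posets \cite{Bj}. An idempotent
order-preserving map with $g(x)\le x$ for all $x$, or $g(x)\ge x$ for all $x$, is a
deformation retraction. We also use the fiber lemmas of Quillen and Babson, cf.~\cite{SZ}.

\begin{lemma}\label{lem:fiber}
Let $g:P\to Q$ be an order-preserving map of finite posets.
\begin{enumerate}
\item If all $g^{-1}(Q_{\le y})$ are contractible, or all $g^{-1}(Q_{\ge y})$ are
contractible, then $g$ is a homotopy equivalence.
\item Suppose that all fibers $g^{-1}(y)$ are contractible, and that
$g^{-1}(y)\cap P_{\le x}$ is contractible whenever $y<g(x)$. Then $g^{-1}(Q')\to Q'$
is a homotopy equivalence for every subposet $Q'\subseteq Q$.
\end{enumerate}
\end{lemma}

To obtain (2), apply (1) first to the inclusions $g^{-1}(y)\subseteq g^{-1}(Q'_{\ge y})$
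and then to $g$.

\section{Tilings of slabs}

From now on $d\ge2$. For $X\subseteq Y\subseteq[n]$, let $[X,Y]$ be the face of $\square$
with $x_i=1$ for $i\in X$ and $x_i=0$ for $i\notin Y$. Its {\it support\/} is $Y\setminus X$.
A face is a {\it wall\/} if its support has $d$ elements, and a {\it tile\/} if its support
has more. A tile is {\it minimal\/} if its support has $d+1$ elements.

For $R\subseteq\supp\tau$, let $\tau_R^+$ be the face of $\tau$ with support $R$ on which,
for $i\in\supp\tau\setminus R$, we have $x_i=1$ exactly when $|\{r\in R:r>i\}|$ is even.
Define $\tau^-_R$ by the opposite rule. For $R=\{r_1<\dots<r_d\}$, the form
$\ell_R(y)=\det(u_{r_1},\dots,u_{r_d},y)$ has sign $(-1)^{|\{r\in R:\,r>i\}|}$ at $u_i$,
$i\notin R$. So the walls $\tau_R^\pm$ with $|R|=d$ are the preimages in a tile $\tau$ of the
facets of $\pi(\tau)$, and $\pi$ is injective on each of them. They form the sets $\tau^+$
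of {\it upper\/} and $\tau^-$ of {\it lower\/} walls of $\tau$. Let $\partial\tau$ be the
formal sum of the upper walls minus the formal sum of the lower walls.

\begin{definition}
Fix integers $0\le a\le b\le n$. A face $[X,Y]$ is {\it visible\/} in the slab
$\Sigma=\{a\le\sum x_i\le b\}$ if $|X|<b$ and $|Y|>a$. A {\it tiling\/} of a visible tile
$\kappa$ is a finite collection $S$ of visible tiles contained in $\kappa$ such that
\begin{equation}\label{eq:tiling}
\sum_{\tau\in S}\partial\tau=\partial\kappa\qquad\text{modulo invisible walls.}
\end{equation}
The tilings form a poset $\T_{a,b}(\kappa)$, in which $S\le S'$ if every tile of $S$ lies
in a tile of $S'$. We write $\T_{a,b}=\T_{a,b}(\square)$.
\end{definition}

The next lemma is a form of the usual facet-pairing criterion for subdivisions.

\begin{lemma}\label{lem:tiling}
A collection $S$ is a tiling of $\kappa$ if and only if the faces $\tau\cap\Sigma$,
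$\tau\in S$, form a $\pi$-induced subdivision for the polytope $\kappa\cap\Sigma$. In this
case, points of two different faces $\tau\cap\Sigma$ with the same image are equal.
\end{lemma}

\begin{proof}
Call $\pi(\tau\cap\Sigma)$ the cell of $\tau$. The visible tiles give exactly the faces of
$\kappa\cap\Sigma$ with full-dimensional image. The facets of a cell come from its visible
walls, apart from those in $f=a$ and $f=b$ when $a<b$. In a subdivision, each visible
wall of $\kappa$ occurs once, and every other visible wall of a tile is shared with exactly
one tile on the opposite side. This gives \eqref{eq:tiling}.

Conversely, \eqref{eq:tiling} implies that a generic point of $\pi(\kappa\cap\Sigma)$ is
covered exactly once, and that cells adjacent along a facet share the corresponding wall.
Any two cells containing a point $q$ are linked by such adjacencies along facets through
$q$. So if $q$ lies in several cells, it has the same unique preimage in all of them.
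The smallest face of $\kappa\cap\Sigma$ containing this preimage projects onto a face of
each of these cells. Hence the cells meet in common faces.
\end{proof}

Thus $\T_{k,k}=\omega(k,n,d)$, and $\T_{0,n}$ is the poset of zonotopal tilings. None of
these posets depends on $\pi$. The lower interval of $S$ in $\T_{a,b}$ is
$\prod_{\tau\in S}\T_{a,b}(\tau)$. Discarding invisible tiles gives an order-preserving
{\it restriction\/} from a slab to a thinner one. The reflection $x\mapsto e_{[n]}-x$
identifies $\T_{a,b}$ with $\T_{n-b,n-a}$.

Let $\Top\tau$ and $\Bot\tau$ consist of the visible faces $\tau_R^+$ and $\tau_R^-$,
respectively, with $|R|=d+1$. These are tilings of $\tau$ by minimal tiles. Indeed, they
come from the upper and lower facets of the image of $\tau$ in one dimension higher.
For a tiling $S$, define $\Top S$ and $\Bot S$ tile by tile.

Finally, write faces as words in $\{0,*,1\}^n$ and compare two words at the last position
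where they differ. Use the order $0\prec *\prec1$ if an even number of stars follows this
position, and the reverse order otherwise. This is a total order, familiar from the theory
of loop-free complexes \cite{St}, and
\begin{equation}\label{eq:order}
\tau_R^-\prec\tau\prec\tau_R^+\qquad\text{for }R\subsetneq\supp\tau.
\end{equation}

\section{Separation in even dimensions}

Since a subdivision is valid for all cyclic projections at once, we may choose the
projection to suit a given pair of points.

\begin{lemma}\label{lem:kill}
Let $d$ be even. Suppose that $z\in\R^n$ has $\sum z_i=0$ and changes sign at least $d+1$
times. Then $\pi(z)=0$ for some cyclic projection $\pi$.
\end{lemma}

\begin{proof}
The number of cyclic sign changes of $z$ is even, so it is at least $d+2$. Hence the cycle
$[n]$ can be cut into at least $d+2$ intervals on which the sums of $z$ are nonzero and
alternate in sign. If there are more than $d+2$ intervals, merge the one with the smallest
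absolute sum with its two neighbors. The sums still alternate. Repeating this, we get
exactly $d+2$ intervals. As $d$ is even, cyclic shifts of the columns preserve cyclic
projections. So we may assume that these are ordinary intervals
$I_1<\dots<I_{d+2}$.

Choose $y_1<\dots<y_n$ with $|y_i-j|<1/4$ for $i\in I_j$. Let $B$ be the $(d+2)\times n$
matrix $(\epsilon^{(j-y_i)^2})_{j,i}$, with its columns rescaled to have sum $1$.
For $0<\epsilon<1$ all minors of $B$ are positive, by the total positivity of the Gaussian
kernel. As $\epsilon\to0$, the vector $\zeta=Bz$ tends to the vector of interval sums. So for
small $\epsilon$ it alternates in sign, and its coordinates add up to $0$.

Let $A$ be a $(d+1)\times(d+2)$ matrix with row space $\zeta^\perp$. Since $\zeta$ alternates,
we can choose $A$ with positive maximal minors. By the Cauchy--Binet formula, $AB$ has
positive maximal minors. The row spaces of $A$ and of $AB$ contain the all-ones vector,
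and $ABz=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sep}]
If $x-x'$ changes sign more than $d$ times, then $\pi(x)=\pi(x')$ for some cyclic projection.
Lemma~\ref{lem:tiling} for this projection gives $x=x'$, a contradiction.
\end{proof}

\section{Holes and their fillings}

In this section $d$ is even. Let $U\subseteq[n]$. We identify a subset of $U$ with the convex
hull of its points $u_i$ in the hyperplane $f=1$. A {\it cell\/} is a subset $\sigma$ with
at least $d+1$ elements, and $\one_\sigma$ is its indicator function. Two subsets {\it cross\/}
if there are indices $c_1<\dots<c_{d+2}$ that lie alternately in one and in the other.
For $|R|=d$ we have the following facts.
\begin{enumerate}
\item[(C1)] If $\ell_R$ does not change sign on $\sigma$, then $R$ crosses no subset of $\sigma$.
\item[(C2)] If two cells cross, then their interiors meet.
\item[(C3)] If $R$ meets the interior of a cell $\sigma$, then $R$ crosses $\sigma$.
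\end{enumerate}
The first two hold because a nonzero linear form cannot be nonnegative on one half of an
alternating dependence and nonpositive on the other. For (C3), write a common point as a
combination of $R$ and as a strictly positive combination of $\sigma$. The difference is a
nonzero vector of $\ker\pi$.

\begin{definition}
A {\it hole\/} in $U$ is a $\{0,1\}$-valued function $w$, defined almost everywhere on the
hyperplane $f=1$ and vanishing outside a bounded set, with the following property. There is a
family $K$ of pairwise noncrossing $d$-subsets of $U$ such that $w$ jumps by a nonzero constant
across each simplex $R\in K$ and has no other jumps. A {\it filling\/} of $w$ is a set of cells
with $\sum\one_\sigma=w$. The fillings form a poset $\F(w)$ under refinement.
\end{definition}

Distinct $d$-subsets span distinct hyperplanes. So each $R\in K$ is a facet of exactly one
cell of any filling. By (C1) and (C2), no cell of a filling crosses a member of $K$.

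\begin{proposition}\label{prop:fill}
If $d\in\{2,4\}$ or $|U|\le d+2$, then $\F(w)$ is contractible for every hole $w$ in $U$.
In particular, it is nonempty.
\end{proposition}

\begin{proof}
For $d=2$, the chords in $K$ cut the polygon $U$ into cells. The cells on which $w=1$ form
the maximal element of $\F(w)$.

Let $|U|\le d+2$. If $K$ contains only facets of $U$, then $w=0$ or $w=\one_U$, and $\F(w)$ has
a maximal element. Otherwise $|U|=d+2$, and a member of $K$ contains one of the two alternating
halves of $U$. Then neither a member of $K$ nor a cell of a filling contains the other half $C$.
So all of them are faces of the triangulation $\{U\setminus c:c\in C\}$, and there is exactly
one filling.

Now let $d=4$. We use induction on the volume of $w$, and assume $w\ne0$. Recall that every
pair of vertices spans an edge of the cyclic polytope $U$.

\smallskip
{\it Choice of a facet.}
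Let $q$ be the largest vertex of a member of $K$. Let $p<q$ be the largest vertex such that
$\{p,q\}$ lies in a member of $K$. Near a generic point of this edge, $w$ depends only on the
image in $\R^5/\langle u_p,u_q\rangle$. There the $u_i$ with $i<p$ span a cone over a convex
polygon. The members of $K$ containing $\{p,q\}$ give noncrossing chords, which cut this polygon
into pieces. Outside the cone $w$ vanishes, so $w=1$ on some piece. Let $a$ and $b$ be the
smallest and largest vertices of this piece, and let $s_0$ be another of its vertices. Then
$\phi=\{a,b,p,q\}\in K$, we have $w=1$ on the side of $\phi$ containing $s_0$, and
$\{s_0,p,q\}$ lies in a member of $K$.

The vertices on that side of $\phi$ are those in the intervals $(a,b)$ and $(p,q)$. No cell of a
filling contains both $q$ and some $s\in(p,q)$. Otherwise $w$ would take both values near the
edge $\{s,q\}$, and this edge would lie in a member of $K$. So the cell of a filling adjacent to
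$\phi$ is $\phi\cup\Gamma$, where $\emptyset\ne\Gamma\subseteq U\cap(a,b)$ and $\phi\cup\Gamma$
crosses no member of $K$. Let $\mathcal A$ be the poset of all sets $\Gamma$ with these properties.

We obtain an order-preserving map $\F(w)\to\mathcal A$. For $\Gamma\in\mathcal A$ and
$\sigma=\phi\cup\Gamma$, the function $w-\one_\sigma$ is a hole by (C1) and (C3). The fiber over
$\Gamma$ is $\F(w-\one_\sigma)$. Consider a filling whose cell at $\phi$ is
$\sigma'\supsetneq\sigma$. The part of the fiber below it is the product of
$\F(\one_{\sigma'}-\one_\sigma)$ and posets with maximal elements. By induction and
Lemma~\ref{lem:fiber}(2), $\F(w)\simeq\mathcal A$.

\smallskip
{\it Reduction to a graph.}
Consider the triangles $\{x<y<z\}$ contained in members of $K$. Record the triple $(x,y,z)$ if
$z<q$, and the triple $(0,x,y)$ if $z=q$ and $y<p$. Since the members of $K$ do not cross,
no two recorded triples satisfy
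\begin{equation}\label{eq:inter}
x<x'<y<y'<z<z'.
\end{equation}
A recorded triple $(x,y,z)$ is an {\it obstacle\/} for $s<s'$ if $x<s<y<s'<z$. Call two elements
of $U\cap[1,p]$ {\it adjacent\/} if they have no obstacle.

We claim that a set $\sigma$ with $\{p,q\}\subseteq\sigma\subseteq[1,p]\cup\{q\}$ crosses no member
of $K$ if and only if $\sigma\setminus q$ is a clique. An obstacle $(x,y,z)$ for
$s,s'\in\sigma\setminus q$ gives the crossing $x<s<y<s'<z<q$ if $x>0$, and the crossing
$s<y<s'<z<p<q$ if $x=0$. Conversely, let $s,s',s''\in\sigma$ alternate with a triangle
$\{x,y,z\}$. If $x<s<y<s'<z<s''$, then $(x,y,z)$ is an obstacle for $s,s'$. If
$s<x<s'<y<s''<z$, then either $z<q$ and $(x,y,z)$ is an obstacle for $s',s''$, or $z=q$ and
$(0,x,y)$ is an obstacle for $s,s'$. This proves the claim.

In particular, $a,b,p$ are pairwise adjacent, and $s_0$ is adjacent to $p$. Write $N(v)$ for the
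set of neighbors of $v$. Then $\mathcal A$ is the poset of nonempty cliques in
$$
J_*=U\cap(a,b)\cap N(a)\cap N(b)\cap N(p).
$$

\smallskip
{\it Closed sets.}
Call $J\subseteq U\cap[1,p]$ {\it closed\/} if $y\in J$ for every obstacle $(x,y,z)$ for a pair
of elements of $J$. The whole set is closed, and intersecting with an interval preserves
closedness. Consecutive elements of a closed set are adjacent.

If $J$ is closed and $v>\max J$, then $J\cap N(v)$ is closed. Indeed, let $(x,y,z)$ be an obstacle
for $s<s'$ in $J\cap N(v)$. Then $y\in J$, and $z\le v$ because $s\in N(v)$. Suppose that
$(x',y',z')$ is an obstacle for $y<v$. Then $x'\ge s$ because $s\in N(v)$, and $y'\le s'$ because
$s'\in N(v)$. So
$$
x<s\le x'<y<y'\le s'<z\le v<z',
$$
contrary to \eqref{eq:inter}. By symmetry, $J\cap N(v)$ is also closed when $v<\min J$.

The clique complex of a nonempty closed set $J$ is contractible, by induction on $|J|$. If $|J|>1$
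and $v=\max J$, then both $J\setminus v$ and $(J\setminus v)\cap N(v)$ are closed and nonempty.
They give the deletion and the link of $v$.

The set $J_0=U\cap[a,b]\cap N(p)$ is closed and contains $a,s_0,b$. So $J_1=J_0\cap[a,b)\cap N(b)$
is closed. It contains $a$ and the predecessor of $b$ in $J_0$, which is larger than $a$.
Hence $J_*=J_1\cap(a,b)\cap N(a)$ is closed and contains the successor of $a$ in $J_1$.
Thus $\mathcal A$ is contractible.
\end{proof}

Let us now see how holes arise. Let $0\le a\le b<n$ with $b\ge1$, let $S\in\T_{a,b}$, and let $V$
be a $b$-subset of $[n]$. Put $U=[n]\setminus V$. For a $d$-subset $R\subseteq U$, let $c_R$ be
the coefficient of the wall $[V,V\cup R]$ in $\partial\square-\sum_{\tau\in S}\partial\tau$.

\begin{lemma}\label{lem:hole}
There is a hole $w_V$ in $U$ that drops by $c_R$ across each $R$ in the direction of
increasing $\ell_R$.
\end{lemma}

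\begin{proof}
Only the tiles of $S$ containing $e_V$ can have a wall $[V,V\cup R]$, and those that do are visible
at level $b$. So we may restrict $S$ and assume $a=b$. Suppose that no tile contains $e_V$.
Then $e_V$ is not on a wall of $\square$, since such a point is the only preimage of its image.
So all $c_R$ vanish, and we take $w_V=0$. Assume now that some tile contains $e_V$.

Suppose that $R$ and $R'$ cross, with alternating halves $C\subseteq R$ and $C'\subseteq R'$, and
that $c_R,c_{R'}\ne0$. By (C1), the corresponding walls belong to two different tiles $[X,Y]$ and
$[X',Y']$ of $S$. Choose $i\in V\setminus X$ and $i'\in V\setminus X'$. For small $\epsilon>0$, the
points $e_V+\epsilon(e_C-|C|e_i)$ and $e_V+\epsilon(e_{C'}-|C'|e_{i'})$ lie in these tiles and at
level $b$. Their difference alternates on $C\cup C'$, contrary to Theorem~\ref{th:sep}.

For a face $\tau=[X,Y]$ containing $e_V$, let $L_\tau$ be the cone spanned by the $-u_i$,
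$i\in V\setminus X$, and the $u_j$, $j\in Y\setminus V$. It is the tangent cone of $\pi(\tau)$ at
$\pi(e_V)$. Set
$$
w=\one_{L_\square}-\sum_{e_V\in\tau\in S}\one_{L_\tau}.
$$
The jumps of $w$ come from the walls $[X,Y]$ through $e_V$. The visible ones cancel, and those with
$Y=V$ contribute only in $f\le0$. So on the hyperplane $f=1$ the function $w$ has exactly the
required jumps.

To show that $w$ is $\{0,1\}$-valued, it suffices to show that $L_\tau$ and $L_{\tau'}$ have no common
interior point with $f=1$ when $\tau\ne\tau'$. Such a point equals $\pi(y)=\pi(y')$, where $y$ and $y'$
have supports $\supp\tau$ and $\supp\tau'$, are negative on $V$ and positive off $V$ there, and have
coordinate sum $1$. The supports differ, so $y-y'$ changes sign at least $d+1$ times. Choose
$i\in V\cap\supp\tau$ and $i'\in V\cap\supp\tau'$, with $i=i'$ if possible. Then
$(y-e_i)-(y'-e_{i'})$ has the same signs as $y-y'$. The points $e_V+\epsilon(y-e_i)$ and
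$e_V+\epsilon(y'-e_{i'})$ contradict Theorem~\ref{th:sep}.

Finally, on $f=1$ the function $w$ is constant outside the polytope $U$. Since $\tau$ is visible,
the interior of $L_\tau$ meets $f=0$. It therefore contains arbitrarily distant points with $f=1$,
and $w=0$ at these points. So the constant is $0$.
\end{proof}

\begin{corollary}\label{cor:restrict}
Suppose that $d\in\{2,4\}$ or $n-b\le d+2$. Then the restriction $\T_{a,b+1}\to\T_{a,b}$ satisfies
the hypotheses of Lemma~\ref{lem:fiber}{\rm(2)}. In particular, it is surjective.
\end{corollary}

\begin{proof}
The newly visible tiles and walls have the form $[V,V\cup\sigma]$ with $|V|=b$. The newly visible
walls of such a tile correspond to the facets of the cell $\sigma$. So \eqref{eq:tiling} identifies
the fiber over $S$ with $\prod_V\F(w_V)$, which is contractible.

If $T\in\T_{a,b+1}$ restricts to a coarsening of $S$, then the part of the fiber below $T$ is a
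product over the tiles $\kappa$ of $T$. If $\kappa$ is newly visible, the factor is
$\T_{a,b+1}(\kappa)$, which has a maximal element. Otherwise the factor is a fiber of the same
restriction for the cube $\kappa$. This cube has no larger holes, so the factor is contractible.
\end{proof}

\section{Pushing the last coordinate}

\subsection{The pushing lemma}
In this subsection we work in the slab $k\le\sum x_i\le n$ and write $\T(\kappa)=\T_{k,n}(\kappa)$.
A tile or wall $[X,Y]$ is now visible exactly when $|Y|>k$.

A tile is {\it low\/} or {\it high\/} if $x_n=0$ or $x_n=1$ on it, respectively. A tile with $n$ in
its support is {\it thin\/} if it is minimal, and {\it thick\/} otherwise. If $x_n$ is constant on
a face $\tau$, let $\bar\tau$ be the face obtained by making $x_n$ free. A thick tile $\kappa$ has
the facets $\kappa_0$ and $\kappa_1$, on which $x_n=0$ and $x_n=1$. The height functions $\mp x_n$
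give two tilings of $\kappa$, namely the visible parts of
$$
S_0(\kappa)=\{\kappa_0\}\cup\{\bar\phi:\phi\in\kappa_0^+\},\qquad
S_1(\kappa)=\{\kappa_1\}\cup\{\bar\phi:\phi\in\kappa_1^-\}.
$$
Directly from the definitions, in any slab,
\begin{equation}\label{eq:topbot}
\Bot\kappa=\Bot S_0(\kappa),\qquad \Top\kappa=\Top S_1(\kappa).
\end{equation}
A high tile $\tau$ of a tiling $T$ is {\it free\/} if $S_1(\bar\tau)\subseteq T$.

\begin{lemma}\label{lem:free}
Let $\kappa$ be a visible thick tile, and let $T\in\T(\kappa)$ have no thick tiles. If $T$ has no
high tile, then $T\le S_0(\kappa)$. Otherwise its $\prec$-smallest high tile is free.
\end{lemma}

\begin{proof}
Let $\phi$ be a wall on which $x_n=1$. It can be a lower wall only of a high tile. If it is an
upper wall of a thin tile, then this tile is $\bar\phi$. Also, $\phi$ is visible if and only if
$\bar\phi$ is.

If $T$ has no high tile and $\bar\phi\in T$, then \eqref{eq:tiling} gives $\phi\in\kappa^+$, so
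$\bar\phi\in S_0(\kappa)$. All other tiles lie in $\kappa_0$. Now let $\tau$ be the smallest high
tile. Each visible $\phi\in\tau^-$ is an upper wall of another tile of $T$. By \eqref{eq:order}
this tile is not high, so it is $\bar\phi$.
\end{proof}

For different free tiles $\tau$ the sets $S_1(\bar\tau)$ are disjoint, since two tiles with a common
visible lower wall would overlap. So for any set $I$ of free tiles we can replace each
$S_1(\bar\tau)$, $\tau\in I$, by $\bar\tau$. This gives a tiling $T^I\ge T$.

Let $v(T)$ be the total volume, within $f\ge k$, of the sets $\pi(\tau\cap\{x_n=1\})$ for the high
and thick tiles $\tau\in T$. Each of these sets has positive volume, and their interiors are
disjoint. It follows that $v(T')\le v(T)$ for $T'\le T$, that refining tiles which are not thick
does not change $v$, and that $v(T^I)=v(T)$.

\begin{lemma}\label{lem:push}
Let $\kappa$ be a visible thick tile, and let $\X_0\subseteq\X\subseteq\T(\kappa)$. Suppose that
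every $T\in\X\setminus\X_0$ is different from $\{\kappa\}$ and satisfies the following.
\begin{enumerate}
\item[(a)] If $T$ has a thick tile, then $\X$ contains every tiling obtained by refining only the
thick tiles of $T$. Also, $v(T')<v(T)$ for all $T'\in\X_0$ with $T'\le T$.
\item[(b)] If $T$ has no thick tile, then $T$ has a high tile and $\X$ contains all $T^I$. Also,
every $T'\in\X_0$ with $T'\ge T$ has a thick tile that contains a high tile of $T$.
\end{enumerate}
Then the inclusion $\X_0\subseteq\X$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Put $\T^<(\kappa)=\{T\in\T(\kappa):v(T)<v(\{\kappa\})\}$. The hypotheses hold for $\X=\T^<(\kappa)$
and $\X_0=\{T\le S_0(\kappa)\}$, by Lemma~\ref{lem:free}. So the lemma for $\kappa$ implies that
$\T^<(\kappa)$ is contractible. By induction on dimension, we may assume this for all smaller
thick tiles.

We add the elements of $\X\setminus\X_0$ to $\X_0$ in order of increasing $v$. For each value $t$,
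we first add those with a thick tile and then the rest. Let $P$ be the poset before a step. We
apply Lemma~\ref{lem:fiber}(1) to its inclusion in the next poset.

Let $T$ have a thick tile and $v(T)=t$. By (a), $P_{\le T}$ consists of the refinements of $T$ in
$\X$ with $v<t$. Restoring the tiles of $T$ that are not thick retracts it onto the subposet of
$\prod_{\tau\text{ thick}}\T(\tau)$ in which at least one factor lies in $\T^<(\tau)$. This is a
union of lower ideals, one for each thick tile. All their intersections are products of
contractible posets. So $P_{\le T}$ is contractible.

Let $T$ have no thick tile and $v(T)=t$. Every $T'\in P_{\ge T}$ has a thick tile $\kappa'$ that
contains a high tile of $T$. This follows from (b) if $T'\in\X_0$, and from $v(T')=v(T)$ otherwise.
By Lemma~\ref{lem:free} applied to $\kappa'$, the set $I(T')$ of free tiles $\tau$ of $T$ with
$\bar\tau$ inside a tile of $T'$ is nonempty. The map $T'\mapsto T^{I(T')}\le T'$ retracts
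$P_{\ge T}$ onto $\{T^I:I\ne\emptyset\}$. This poset is nonempty and has a maximal element.
\end{proof}

\subsection{Consequences in even dimensions}
In the rest of this section assume that
\begin{equation}\label{eq:hyp}
d\text{ is even, and }d\le4\text{ or }n-k\le d+2.
\end{equation}
This condition passes to the faces of $\Delta_{kn}$. Let $\rho:\T_{k,n}\to\omega(k,n,d)$ be the
restriction. By Corollary~\ref{cor:restrict}, it is surjective, and
\begin{equation}\label{eq:rho}
\rho^{-1}(\Y)\simeq\Y\qquad\text{for every subposet }\Y\subseteq\omega(k,n,d).
\end{equation}

For $k\ge2$ and $n\ge d+2$, the facet $\square_1=[\{n\},[n]]$ is a tile visible at level $k$.
Let $\omega^\circ(k,n,d)$ consist of the subdivisions in which no tile contains $\square_1$. Let
$\omega^\bullet(k,n,d)$ consist of those that have $\square_1$ as a tile. We use this notation for
odd dimensions as well.

\begin{proposition}\label{prop:even}
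Let $k\ge2$ and $n\ge d+2$. Then $\omega^\circ(k,n,d)$ is contractible, and
$\omega^\bullet(k,n,d)=\{\rho S_1(\square)\}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:push} to $\X=\rho^{-1}(\omega^\circ)$ and $\X_0=\{T\le S_0(\square)\}$.
The hypotheses hold because a high tile $\tau$ with $\bar\tau\supseteq\square_1$ must be $\square_1$.
So $\X$ is contractible, and so is $\omega^\circ$ by \eqref{eq:rho}.

If $T\in\T_{k,n}$ has the tile $\square_1$, then any other high or thick tile would overlap it.
So $\square_1$ is free and $T=S_1(\square)$. The second claim follows since $\rho$ is surjective.
\end{proof}

For a tight subdivision $M\in\omega(k,n,d)$, define its {\it descending link\/}
$$
D(M)=\{F\in\omega(k,n,d):\Top F=M,\ F\ne M\}.
$$

\begin{proposition}\label{prop:link}
If $M\ne\Bot\square$, then $D(M)$ is contractible. If $k\ge2$ and $n\ge d+3$, then
$D(\Top\square)\cap\omega^\circ(k,n,d)$ is also contractible.
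\end{proposition}

\begin{proof}
We begin with an observation. If $\kappa'\subseteq\kappa$ are thick tiles, then
\begin{equation}\label{eq:obs}
\text{no tile of }\Top\kappa'\text{ lies in a tile of }S_0(\kappa).
\end{equation}
Indeed, by \eqref{eq:topbot} such a tile is either high or equal to $\bar\phi$ for a lower wall
$\phi$ of $\kappa'_0$. A lower wall of $\kappa'_0$ is not an upper wall of $\kappa_0$.

Suppose first that $M\le\rho S_0(\square)$. By \eqref{eq:obs}, an element of $D(M)$ has no thick
tiles. It has no high tiles either, and its thin tiles belong to $M$. So it refines
$\rho S_0(\square)$. Since $M\ne\Bot\square$, it follows from \eqref{eq:topbot} that $\square_0$ is
visible at level $k$ and that $M$ restricts to a tiling $M_0\ne\Bot\square_0$ of it. Thus
$D(M)\cong D(M_0)$, and we use induction on $n$.

Now suppose that $M\not\le\rho S_0(\square)$. Let $\Y$ be either $D(M)$ or $D(M)\cup\{M\}$, and put
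$\X=\rho^{-1}(\Y)$. Let $\X_0$ consist of those $T\in\X$ for which $\rho T$ has a thick tile. This is
the same poset for both choices of $\Y$. Let us check the hypotheses of Lemma~\ref{lem:push} for
$T\in\X\setminus\X_0$. Clearly $T\ne\{\square\}$.

For (a), the thick tiles of $T$ are invisible at level $k$. Refining them does not change $\rho T$,
and no refinement of $T$ lies in $\X_0$.

For (b), $T$ has a high tile, since otherwise $M\le\rho T\le\rho S_0(\square)$. By \eqref{eq:topbot},
$\Top\rho T^I=\Top\rho T$, so $T^I\in\X$. Let $T'\ge T$ lie in $\X_0$, and let $\kappa'$ be a thick tile
of $\rho T'$. Then $M$ contains $\Top\kappa'$, taken at level $k$. If $T$ had no high tile in $\kappa'$,
then inside $\kappa'$ both $T$ and $M$ would refine $S_0(\kappa')$. This contradicts \eqref{eq:obs}.

Hence $D(M)\simeq\X_0\simeq D(M)\cup\{M\}$ by Lemma~\ref{lem:push} and \eqref{eq:rho}. The last poset
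has the minimal element $M$, so it is contractible.

Finally, $M=\Top\square$ falls under the second case by \eqref{eq:obs}. For $n\ge d+3$ it lies in
$\omega^\circ$. The same proof works with both choices of $\Y$ intersected with $\omega^\circ$,
because $\rho^{-1}(\omega^\circ)$ is closed under refinement and under $T\mapsto T^I$.
\end{proof}

\section{Odd dimensions and the generalized Baues problem}

We keep the assumption \eqref{eq:hyp} and pass from $d$ to $d+1$. All tiles are now taken at level $k$.
The tiles for dimension $d+1$ are the nonminimal tiles for dimension $d$. The walls for dimension
$d+1$ are the minimal tiles for dimension $d$, and the boundary of $\tau$ is $\Top\tau-\Bot\tau$.

For a tight $M\in\omega(k,n,d)$, let $W(M)$ be the set of collections $S$ of visible nonminimal
tiles with
\begin{equation}\label{eq:W}
\sum_{\tau\in S}(\Top\tau-\Bot\tau)=M-\Bot\square.
\end{equation}
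Put $S\le S'$ if $S$ is a union of $(d+1)$-dimensional tilings of the tiles of $S'$. Then
$W(\Top\square)=\omega(k,n,d+1)$.

Use the moment curve in dimension $d+1$. The image of $M$ is the graph of a function, lying weakly above
the image of $\Bot\square$. Reading \eqref{eq:W} along vertical lines, we see that the cells of $S$ cover
the region between the two graphs and have disjoint interiors. In particular, $W(\Bot\square)$ has only
one element, the empty collection.

\begin{proposition}\label{prop:odd}
Every $W(M)$ is contractible. If $k\ge2$ and $n\ge d+3$, then $\omega^\circ(k,n,d+1)$ and
$\omega^\bullet(k,n,d+1)$ are contractible.
\end{proposition}

\begin{proof}
We use induction on $n$, and then on the volume below $M$. Let $M\ne\Bot\square$. Identify
$F\in D(M)$ with its set of nonminimal tiles. Then $D(M)$ consists of the nonempty sets of visible
nonminimal tiles whose tops are disjoint subsets of $M$.

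For $S\in W(M)$, let $m(S)=\{\tau\in S:\Top\tau\subseteq M\}$. By \eqref{eq:order} and \eqref{eq:W},
this set contains the $\prec$-largest tile of $S$. Every nonempty subset of $m(S)$ belongs to $D(M)$.
Let
$$
\mathcal I=\{(F,S)\in D(M)\times W(M):F\subseteq S\},
$$
with the product order. We apply Lemma~\ref{lem:fiber}(2) to both projections.

The fiber over $S\in W(M)$ consists of the nonempty subsets of $m(S)$. For $(F',S')\in\mathcal I$ with
$S\le S'$, the part of this fiber below $(F',S')$ consists of the nonempty sets of tiles of $m(S)$ that lie
in tiles of $F'$. Such tiles exist: take the $\prec$-largest tile of $S$ inside a tile of $F'$. So both
posets have maximal elements, and $\mathcal I\simeq W(M)$.

The fiber over $F\in D(M)$ is isomorphic to $W(\Bot F)$ via $S\mapsto S\setminus F$. It is contractible
because $\Bot F$ is lower than $M$. For $(F',S')\in\mathcal I$ with $F\le F'$, the part of this fiber below
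$(F',S')$ is a product over the tiles $\tau\in S'$. For $\tau\notin F'$ the factor is the poset of all
$(d+1)$-dimensional tilings of $\tau$, which has a maximal element. For $\tau\in F'$ it is the poset
$W(M_\tau)$ for the cube $\tau$, where $M_\tau$ is the restriction of $\Bot F$ to $\tau$. This factor is
contractible by induction. So $W(M)\simeq\mathcal I\simeq D(M)$, which is contractible by
Proposition~\ref{prop:link}.

Now let $M=\Top\square$, $k\ge2$, and $n\ge d+3$. By \eqref{eq:topbot}, $F_1=\{\square_1\}$ belongs to
$D(M)$. So $\omega^\bullet(k,n,d+1)\cong W(\Bot F_1)$ is contractible.

Suppose that $(F,S)\in\mathcal I$ and $\square_1\in S$. Then $F\cup F_1\in D(M)$, and the second claim of
Proposition~\ref{prop:even} forces $F=F_1$. Also, $\square\in S$ forces $F=\{\square\}$. Hence, for
$(F,S)\in\mathcal I$, we have $F\in\omega^\circ(k,n,d)$ if and only if $S\in\omega^\circ(k,n,d+1)$.
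Restricting both projections gives
$$
\omega^\circ(k,n,d+1)\simeq D(M)\cap\omega^\circ(k,n,d).
$$
This is contractible by Proposition~\ref{prop:link}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:baues}]
Now $d$ may have either parity. The hypothesis passes to faces, and we use induction on $n$. For
$n=d+1$ both $\hat\omega$ and $\hat\omega_\coh$ are empty. Let $n\ge d+2$. After a reflection, we may
assume that $k\ge2$, and that $d\le5$ or $n-k\le2\lfloor d/2\rfloor+2$. By
Propositions~\ref{prop:even} and~\ref{prop:odd}, both $\omega^\circ$ and $\omega^\bullet$ are contractible.

Let $\mathcal B$ be the lower ideal generated by $\omega^\bullet$. An element of $\mathcal B$ splits
uniquely into a tiling of $\square_1$ and the remaining tiles. So
$$
\hat\omega=\omega^\circ\cup\mathcal B,\qquad
\mathcal B\cong\omega(k-1,n-1,d)\times\omega^\bullet,\qquad
\omega^\circ\cap\mathcal B\cong\hat\omega(k-1,n-1,d)\times\omega^\bullet.
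$$
Both $\omega^\circ$ and $\mathcal B$ are contractible lower ideals.

The only coherent element of $\omega^\bullet$ is the subdivision $S_*$ given by the height function $x_n$.
It is a facet of the fiber polytope, and its faces are the coherent subdivisions of $\square_1$. So
$\hat\omega_\coh$ is the union of the contractible ideals $\hat\omega_\coh\setminus\{S_*\}$ and
$(\hat\omega_\coh)_{\le S_*}$. They lie in $\omega^\circ$ and $\mathcal B$, respectively. Their intersection
is $\hat\omega_\coh(k-1,n-1,d)$, and its inclusion in $\omega^\circ\cap\mathcal B$ is a homotopy equivalence
by induction. By the gluing lemma, so is the inclusion $\hat\omega_\coh\subseteq\hat\omega$.

For $n=d+2$ there are two tight subdivisions, and they differ by a flip. For $n\ge d+3$ the poset
$\hat\omega$ is connected. So any two tight subdivisions are joined by a sequence in which consecutive
terms refine a common proper subdivision. The refinements of the latter form a product of smaller Baues
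posets. By induction, consecutive terms are connected by flips.
\end{proof}

\section{Lifting and non-lifting subdivisions}

\begin{proof}[Proof of Theorem~\ref{th:lift}{\rm(1)}]
By Corollary~\ref{cor:restrict}, a subdivision in $\T_{k,k}$ extends to $\T_{k,n}$. By the reflected
statement, it extends further to $\T_{0,n}$.
\end{proof}

The counterexamples use three simplices that lie in no common triangulation. For $d=6$ they correspond to
the non-extendable collection $\{1357,1468,2479\}$ found by Oppermann and Thomas \cite{OT}; see also
\cite{Ram,LN} for non-extendable complexes. The new point is that all three can occur in one subdivision of
the hypersimplex.

Let $d\ge6$ be even and $U=\{1,\dots,d+3\}$. Put
$$
P_1=\{d+2,d+3\},\qquad P_2=\{2,3\},\qquad P_3=\{d-1,d\},\qquad E_l=U\setminus P_l.
$$

\begin{lemma}\label{lem:ears}
No subdivision of the cyclic polytope $U$ contains $E_1$, $E_2$, and $E_3$.
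\end{lemma}

\begin{proof}
The facet $E_1\setminus4$ of $E_1$ separates $4$ from $d+2$ and $d+3$. The cell $\sigma$ on its other side
contains $d+2$ or $d+3$. It also contains $2$ and $d-1$, so it differs from $E_2$ and $E_3$. If
$d+3\in\sigma$, then $\sigma$ crosses $E_2$ along $1,3,4,\dots,d+3$. If $d+2\in\sigma$, then $\sigma$ crosses
$E_3$ along $1,2,\dots,d-1,d+1,d+2,d+3$. Both cases contradict (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lift}{\rm(2)}]
After a reflection we have $k\ge3$ and $n-k\ge d+3$. Rename the ordered ground set so that it consists of
$U$, a set $N=\{i_1,i_2,i_3\}$, a set $X_0$ of size $k-3$, and possibly other elements. Place $i_l$ between
the two elements of $P_l$. Use the moment curve. Let the three parameters in each $P_l\cup\{i_l\}$ be
within $\epsilon$ of each other, and keep all other pairs of parameters apart as $\epsilon\to0$.

Give the elements of $U$ the weight $w_j=0$ and those of $N$ the weight $-1$. Give $X_0$ a large negative
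weight and the remaining elements a large positive weight. The corresponding coherent zonotopal tiling
consists of the tiles
$$
\big[\{j:h(t_j)>w_j\},\ \{j:h(t_j)\ge w_j\}\big],
$$
where $h$ is a polynomial of degree at most $d$. Let $S$ be its restriction to level $k$.

List $E_l$ in cyclic order, starting after $P_l$, and let $c$ be in an odd position. Then
$R=E_l\setminus c$ is a union of cyclically consecutive pairs of $U$. So
$p(t)=\prod_{r\in R}(t-t_r)$ has constant sign on $(U\setminus R)\cup\{i_l\}$. Put $h=-p/p(t_{i_l})$. The set
$R$ misses $P_l$ and meets $P_{l'}$ for $l'\ne l$. Hence $h(t_{i_{l'}})\to0$ as $\epsilon\to0$. For small
$\epsilon$, it follows that $S$ contains the tile
$$
[X_l,\ X_l\cup(C_l\setminus c)],\qquad\text{where }X_l=X_0\cup(N\setminus i_l),\quad C_l=E_l\cup\{i_l\}.
$$

These elements $c$ form one alternating half of $C_l$, and $i_l$ is in the other half. Since $|X_l|=k-1$,
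the tiles just found form one of the two tight tilings of $[X_l,X_l\cup C_l]$ at level $k$. Replace it by the
other one, which contains $[X_l,X_l\cup E_l]$. The sets $X_l$ are distinct, so we can do this for $l=1,2,3$ at
once. Refine the result to a tight subdivision $S'$.

Suppose that $S'$ extends to a zonotopal tiling. Forget the coordinates outside $U$, and discard the faces
that are no longer tiles. This gives a zonotopal tiling for $U$, as one sees from \eqref{eq:tiling} by keeping
only the walls supported in $U$. It contains the three tiles $[\emptyset,E_l]$. Its restriction to level $1$
contradicts Lemma~\ref{lem:ears}.
\end{proof}

\section{The remaining cases}

Theorem~\ref{th:lift}(2) for $k=3$ and $n=d+6$ shows that the bound $d+2$ in Corollary~\ref{cor:restrict}
cannot be raised for even $d\ge6$. So extending subdivisions level by level does not work beyond the range of
Theorem~\ref{th:baues}. On the other hand, the non-lifting subdivisions above are obtained by three flips from
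a tight refinement of a coherent subdivision. They give no evidence against flip-connectivity.

\begin{problem}
Does Theorem~\ref{th:baues} hold for $d\ge6$ and $\min(k,n-k)\ge2\lfloor d/2\rfloor+3$? For even $d\ge6$ and
$k\le2$, is $\omega_\lift(k,n,d)=\omega(k,n,d)$ for all $n$?
\end{problem}

\end{document}
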